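\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\T{\mathbb{T}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\ud{\mathrm{d}}
\newcommand\e{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Recurrence on the leaves of conformal Hamiltonian flows]{Recurrence on the leaves of conformal Hamiltonian flows: the role of the rank of the Lee form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allais and Arnaud proved that the conservative points of a conformal Hamiltonian flow are, up to zero volume, its recurrent points, both in the manifold and in each properly embedded leaf of the invariant foliation of $\{H\neq0\}$. We prove a version of their theorem for all the leaves in $\{H\neq 0\}$, with sharp bounds in terms of the periods of the Lee form. In dimension at least four, and setting aside orbits that tend to the fixed set and the zero level, the conclusion holds on every leaf of every Lee flow if and only if the period group has rank at most two. It holds for every Hamiltonian if and only if the rank is at most one. We also answer their question on attracting components of the zero level.
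\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Hamiltonian flow of a closed symplectic manifold is recurrent in two senses. Almost every point of the manifold comes back close to itself, and so does almost every point of \emph{each} regular energy level. This article determines what remains of the second property on a conformal symplectic manifold.

Let $(M^{2n},\eta,\omega)$ be such a manifold, closed and connected. Thus the Lee form $\eta$ is closed, $\omega$ is non-degenerate and $\ud\omega=\eta\wedge\omega$. A function $H$ defines a vector field $X$ by $\iota_X\omega=\ud H-H\eta$. We write $(\varphi_t)$ for its flow and $\Lambda(x)$ for the $\omega$-limit set of $x$, and call $x$ \emph{recurrent} when $x\in\Lambda(x)$. The energy levels are replaced by the leaves of the invariant foliation $\cF=\ker(\ud H-H\eta)$, which is singular at the fixed points. Following Allais and Arnaud \cite{AA}, consider the winding
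\[
r_t(x)=\int_0^t\eta(X)(\varphi_s(x))\,\ud s .
\]
The point $x$ is \emph{dissipative} if $|r_t(x)|\to\infty$ as $t\to+\infty$, and belongs to the set $\cC_+$ of \emph{conservative} points otherwise. The main result of \cite{AA}, Proposition~7, states that $\cC_+$ agrees with the set of recurrent points up to zero volume in $M$. The same holds inside every leaf that is \emph{properly embedded} in $\{H\neq0\}$. Moreover, for almost every dissipative $x$, the set $\Lambda(x)$ lies in $\{H=0\}$ and $\eta$ has a non-zero period in each of its neighbourhoods. See also the notes \cite{Arnaud}.

Properness is a strong restriction. If $H=1$ and $\eta$ has no zero and two incommensurable periods, every leaf is dense. The global statement then gives information on almost every leaf, but none on a prescribed one. We know of no earlier result on such leaves in dimension at least four.

Orbits that tend to fixed points must be set aside, as the separatrix of a pendulum shows. So let
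\[
Z=\{H=0\}\cup\{X=0\}.
\]
We call $x$ \emph{exceptional} if it is not recurrent and $\Lambda(x)\not\subset Z$. Such a point is conservative. A leaf in $\{H\neq0\}$ is a \emph{Poincar\'e leaf} if its exceptional points have zero volume in it. On a proper leaf, the exceptional points are exactly the conservative non-recurrent ones. Hence the result of \cite{AA} says that proper leaves are Poincar\'e leaves.

For a compact set $A$, let $\rk(A)$ be the rank of the period group of $\eta$ near $A$ (see Section~\ref{ss:rank}). Our main result, Theorem~\ref{thm:main}, makes no assumption on the manifold, the Hamiltonian or the embedding of the leaf: \emph{in every leaf contained in $\{H\neq0\}$, almost every exceptional point $x$ satisfies}
\[
\rk\big(\Lambda(x)\big)\geq3\qquad\text{\emph{or}}\qquad \rk\big(\Lambda(x)\cap\{H=0\}\big)\geq2 .
\]
Both bounds are optimal, and counterexamples exist on every manifold that has enough periods. Recall that the Lee flows are the flows of positive Hamiltonians. By Theorem~\ref{thm:iff}, when $\dim M\geq4$,
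\begin{itemize}
\item every leaf of every Lee flow of $M$ is a Poincar\'e leaf if and only if $\rk(M)\leq2$;
\item every leaf in $\{H\neq0\}$ of every Hamiltonian $H$ is a Poincar\'e leaf if and only if $\rk(M)\leq1$.
\end{itemize}
Surfaces have no exceptional point, whatever the rank (Proposition~\ref{prop:surface}). In rank two there are counterexamples without any fixed point (Proposition~\ref{prop:nofixed}). Our Lee flows in rank three do have degenerate fixed points, and we do not know whether this can be avoided.

We also add to the dissipative side of the decomposition. By \cite[\S5.3]{AA}, a component of $\{H=0\}$ is not a strong attractor if it is isolated and separates $M$ both locally and globally. In dimension at least four, a regular component is not normally hyperbolically attracting either. Allais and Arnaud ask whether the separation assumption is needed. Corollary~\ref{cor:attr} shows that \emph{when $\dim M\geq4$ and $H\not\equiv0$, no component of $\{H=0\}$ is a strong attractor.}

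\subsection{A 2-dimensional example}
On $\T^2$, the Lee flow of $\eta=a\,\ud x+b\,\ud y$ and $\omega=\ud x\wedge\ud y$ is linear. When $a/b$ is irrational, each leaf is a line of infinite volume on which the flow is a translation. Every point is recurrent in $\T^2$, but none is recurrent in its leaf. So Poincar\'e's theorem cannot be applied leaf by leaf.

The example also suggests what should replace it. With two periods, a set that escapes along its leaf has only one direction in which to go. It therefore leaves a definite volume in a somewhere dense family of plaques, and we will see that this forces recurrence. With three periods, the set can split along an infinite tree in $\Z^2$ and become thinner and thinner.

\subsection{Structure of the article}
\begin{itemize}
\item Section~\ref{s:prelim} fixes the notation and defines the rank.
\item Section~\ref{s:main} proves the main theorem.
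\item Section~\ref{s:examples} builds the examples that show its optimality.
\item Section~\ref{s:attr} deals with attractors.
\item The appendix embeds our local model in an arbitrary manifold.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

\subsection{Conformal Hamiltonian flows}
All data are $C^\infty$, and $\ud_\eta=\ud-\eta\wedge\cdot$. A gauge change $(\eta,\omega,H)\mapsto(\eta+\ud f,e^f\omega,e^fH)$ does not affect $X$. Where $\eta=\ud\theta$, the form $\widetilde\omega=e^{-\theta}\omega$ is symplectic, and $X$ is the usual Hamiltonian vector field of the \emph{local energy} $\widetilde H=e^{-\theta}H$. By \cite[Lemma~1]{AA},
\begin{equation}\label{eq:rt}
\varphi_t^*\omega=e^{r_t}\omega,\qquad H\circ\varphi_t=e^{r_t}H,\qquad \varphi_t^*\eta=\eta+\ud r_t .
\end{equation}
In particular, a point of $\{H\neq0\}$ is dissipative exactly when $\Lambda(x)\subset\{H=0\}$. On $\{H\neq0\}$, the forms $\eta_H=\eta-\ud\log|H|$ and $\omega_H=\omega/|H|$ are invariant, and
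\begin{equation}\label{eq:gauge}
\ud\omega_H=\eta_H\wedge\omega_H,\qquad \iota_X\omega_H=-\sgn(H)\,\eta_H .
\end{equation}

\subsection{The leaves and their volume}
Except in Section~\ref{ss:zero}, a \emph{leaf} is a leaf of the regular foliation $\ker\eta_H$ of $M\setminus Z$. The equation $\eta_H\wedge\nu=\omega_H^n$ defines an invariant volume form $\nu$ on each leaf, and we use the same letter for the associated measure.

A \emph{box} is a compact subset $P\times I$ of a foliation chart of $M\setminus Z$, where $P$ is a ball and $I$ an interval. For a Borel set $A$, let $\nu_s(A)$ be the volume of its intersection with the plaque $P\times\{s\}$. When $A$ is compact, $s\mapsto\nu_s(A)$ is bounded and, by Fatou's lemma, upper semicontinuous.

\subsection{The rank of a compact set}\label{ss:rank}
The integrals of $\eta$ along the loops of a connected open set form its \emph{period group}. This is a free abelian group of finite rank, since it is contained in the period group of $M$. For $A\subset M$ compact, $\rk(A)$ is the least $k\geq0$ such that $A$ has an open neighbourhood all of whose components have period groups of rank at most $k$. It is gauge invariant and non-decreasing in $A$.

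\section{The decomposition on an arbitrary leaf}\label{s:main}

\begin{theorem}\label{thm:main}
Let $H$ be a Hamiltonian on a closed conformal symplectic manifold, and let $\Sigma\subset\{H\neq0\}$ be any leaf. For $\nu$-almost every $x\in\Sigma$, at least one of the following holds:
\begin{enumerate}[(i)]
\item $x$ is recurrent;
\item $\Lambda(x)\subset Z$;
\item $\rk(\Lambda(x)\cap\{H=0\})\geq2$;
\item $\rk(\Lambda(x))\geq3$.
\end{enumerate}
\end{theorem}

\subsection{A non-recurrent set becomes thin}
The following lemma is valid in every rank.

\begin{lemma}\label{lem:thin}
Let $W$ be a compact subset of a plaque. Assume that there are an open set $B\supset W$ of $M$ and $T>0$ such that $\varphi_t(W)\cap B=\emptyset$ for $t\geq T$. Let $O=\bigcup_{t\geq0}\varphi_t(W)$. Then for every box $P\times I$ and every $\delta>0$, the set $I_\delta=\{s\in I\mid\nu_s(O)\geq\delta\}$ is nowhere dense.
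\end{lemma}

\begin{proof}
Let $K_N$ be the closure in $M$ of $\bigcup_{t\geq N}\varphi_t(W)$, and let $K=\bigcap_NK_N$. The set $K$ is invariant and disjoint from $W$, hence disjoint from $O$. The set $\bigcup_{0\leq t\leq N}\varphi_t(W)$ is compact for the topology of the leaf, so it meets only finitely many plaques of the box. In every other plaque, $K_N$ contains the disjoint union of the traces of $K$ and $O$. Upper semicontinuity gives
\[
\limsup_{s'\to s,\ s'\neq s}\big(\nu_{s'}(K)+\nu_{s'}(O)\big)\leq\nu_s(K_N).
\]
Letting $N\to\infty$, we may replace the right-hand side by $\nu_s(K)$.

Suppose that $I_\delta$ is dense in an open interval $J$, and let $\mu=\inf_{s\in J}\nu_s(K)<\infty$. The inequality yields $\nu_s(K)\geq\mu+\delta$ for every $s\in J$, which is absurd.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Step 1: reduction to a compact set.}
Let $x\in\Sigma$ satisfy none of (i)--(iv). As $\Lambda(x)$ is compact and connected, we can find
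\begin{itemize}
\item a connected open set $U$ whose period group has rank at most $2$;
\item an open set $V\subset U$ whose components have period groups of rank at most $1$;
\item a compact neighbourhood $C\subset U$ of $\Lambda(x)$ with $C\cap\{H=0\}\subset V$.
\end{itemize}
For a large integer $N$, the point $y=\varphi_N(x)$ has the following properties, for some open set $B$, some integer $T\geq1$ and some compact set $C_0\subset C\setminus Z$:
\begin{enumerate}[(a)]
\item $\varphi_t(y)\in C$ for all $t\geq0$;
\item $y\in B$, and $\varphi_t(y)\notin B$ for all $t\geq T$;
\item $\varphi_{jT}(y)\in C_0$ for infinitely many $j\in\N$.
\end{enumerate}
All these data can be taken in countable families independent of $x$. It is thus enough to fix them and to show that the Borel set of the $y\in\Sigma$ satisfying (a)--(c) is negligible. Assume on the contrary that it contains a compact subset $W$ of a small plaque, with $\nu(W)>0$. By (b), the sets $\varphi_{jT}(W)$ are pairwise disjoint.

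\smallskip
\emph{Step 2: a cyclic cover.}
The period group of $U$ is contained in $a\Z\oplus b\Z$ for some rationally independent $a,b$. Hence $\eta=a\,\ud\theta_1+b\,\ud\theta_2$ on $U$, for smooth maps $\theta_i:U\to\R/\Z$. Consider
\[
\widehat U=\{(y,u)\in U\times\R\mid\theta_2(y)=u\bmod1\},\qquad D(y,u)=(y,u+1).
\]
Over $\{H\neq0\}$, the map
\[
\Phi=\theta_1+\tfrac ba\,u-\tfrac1a\log|H|\in\R/\Z
\]
satisfies $\ud\Phi=\eta_H/a$ and $\Phi\circ D=\Phi+b/a$. We lift the plaque containing $W$, and then the forward orbits of $W$. The resulting lift $\widehat O$ of $O=\bigcup_{t\geq0}\varphi_t(W)$ lies in one level $\{\Phi=c\}$.

For each $R$, the part of this level that lies over $C_0$ and in $\{|u|\leq R\}$ has finite volume, because it is compact and $\Phi$ is a submersion near it. As the iterates of $W$ under $\varphi_T$ are disjoint, almost every point of $W$ has only finitely many iterates in this part. By (c), $u$ is unbounded along almost every orbit of $W$. After shrinking $W$, and changing the signs of $\theta_2$ and $b$ if necessary, we may assume that along every orbit of $W$ the values of $u$ at the visits to $C_0$ are unbounded above.

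\smallskip
\emph{Step 3: the excursions near $\{H=0\}$.}
Choose $\e>0$ such that $|H|>\e$ on $W\cup C_0$ and $C\cap\{|H|\leq\e\}\subset V$. The period group of a component of $V$ is generated by one number $ka+lb$. Since $a$ and $b$ are independent, the periods of $\ud\theta_2$ on this component are proportional to those of $\eta$. So $\ud\theta_2=\gamma\eta+\ud f$ there, for a constant $\gamma$ and a function $f$.

By \eqref{eq:rt}, the integral of $\eta$ vanishes along an arc of orbit with both ends in $\{|H|=\e\}$. The compact set $C\cap\{|H|\leq\e\}$ meets finitely many components of $V$, and the functions $f$ are bounded on it. So there is $R$ such that, on the orbits of $W$, the values of $u$ at the two ends of any excursion in $\{|H|<\e\}$ differ by at most $R$.

Let $k$ be a large integer. On each orbit of $W$, there is a first time at which $|H|\geq\e$ and $u\geq k$, and at that time $u\leq k+R$. Until the next multiple of $T$, the functions $u$ and $\log|H|$ vary by a bounded amount. Hence there is a compact set $Q\subset\widehat U\cap\{H\neq0\}$, independent of $k$, such that every point of $W$ has an iterate under $\varphi_T$ in $D^k(Q)$. Splitting $W$ according to the first such iterate, we obtain
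\begin{equation}\label{eq:mass}
\nu\big(D^{-k}(\widehat O)\cap Q\big)\geq\nu(W)\quad\text{for all large }k.
\end{equation}
The set in \eqref{eq:mass} lies in the level $\{\Phi=c-kb/a\}$ and projects into $O$.

\smallskip
\emph{Step 4: conclusion.}
By Sard's theorem, $\Phi$ has a regular value $s_*$. Cover $Q\cap\{\Phi=s_*\}$ by the interiors of finitely many boxes, say $\ell$ of them, which have $\Phi$ as transverse coordinate and project injectively into $M\setminus Z$. They also cover $Q\cap\Phi^{-1}(J)$ for a small open interval $J\ni s_*$.

The numbers $s=c-kb/a$, with $k$ large, are dense in $J$. By \eqref{eq:mass}, each of those lying in $J$ satisfies $\nu_s(O)\geq\nu(W)/\ell$ in one of the boxes. By Lemma~\ref{lem:thin}, they belong to a finite union of nowhere dense sets. This contradiction ends the proof. \qed

\subsection{Conservative versus recurrent points}

\begin{corollary}\label{cor:main}
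Assume that $\rk(M)\leq2$ and $\rk(\{H=0\})\leq1$. Then every leaf is a Poincar\'e leaf.

Assume in addition that $\{H\neq0\}$ contains no fixed point, or that $n\geq2$ and its fixed points are non-degenerate critical points of the local energy. Then in every leaf, $\cC_+$ and the set of recurrent points differ by a set of zero volume.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:main}. Recurrent points of $\{H\neq0\}$ are conservative. Conversely, under the additional assumption the fixed points in $\{H\neq0\}$ are isolated in $Z$. So a conservative point with $\Lambda(x)\subset Z$ converges to one of these countably many points, say $z$.

In a small Morse chart, let $\Gamma$ be the punctured cone $\{\widetilde H=\widetilde H(z)\}\setminus\{z\}$. At distance $\rho$ from $z$, the density of $\nu$ with respect to the Euclidean area is $O(1/\rho)$. As $\dim\Gamma\geq3$, the volume $\nu(\Gamma)$ is finite. The points that converge to $z$ without leaving $\Gamma$ form a forward invariant set of finite volume with no recurrent point. By Poincar\'e's theorem this set is negligible, and so are its backward iterates.
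\end{proof}

\subsection{The case of surfaces}
This case follows from the classical theory of surface flows. We include it to cover all dimensions.

\begin{proposition}\label{prop:surface}
If $\dim M=2$, no point is exceptional.
\end{proposition}

\begin{proof}
Let $x$ be non-periodic with $\Lambda(x)\not\subset Z$. Its forward orbit meets some compact transverse arc $I\subset M\setminus Z$ at infinitely many successive points $x_0,x_1,\dots$, which we may assume interior. We parametrize $I$ by a primitive of $\eta_H$.

The arcs of orbit from $x_k$ to $x_{k+1}$ are disjoint in the compact surface obtained by cutting $M$ along $I$. They fall into finitely many parallel families, two arcs being parallel when they bound a rectangle together with two subarcs of $I$. The boundary of such a rectangle lies in $\{H\neq0\}$ and is contractible in $M$, so $\eta_H$ has zero integral along it. Hence $x_{k+1}-x_k$ depends only on the family.

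An arc that starts or ends between two parallel arcs is parallel to them. Thus the starting points of distinct families have disjoint convex hulls, and so do the end points. It follows that $(x_k)$ is eventually an orbit of an exchange of finitely many intervals, avoiding the discontinuities. Such an orbit is recurrent \cite[\S14.5]{KH}.
\end{proof}

\section{Conservative behaviours without recurrence}\label{s:examples}

\begin{theorem}\label{thm:iff}
Let $(M,\eta,\omega)$ be closed and connected, of dimension at least $4$.
\begin{enumerate}
\item All the leaves of all the Hamiltonians on $M$ are Poincar\'e leaves if and only if $\rk(M)\leq1$.
\item All the leaves of all the positive Hamiltonians on $M$ are Poincar\'e leaves if and only if $\rk(M)\leq2$.
\end{enumerate}
\end{theorem}

The conditions are sufficient by Corollary~\ref{cor:main}. Propositions~\ref{prop:two} and~\ref{prop:three} below show that they are necessary.

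\subsection{A local model}\label{ss:model}
Let $S$ be a compact connected oriented surface with non-empty boundary, $\beta$ a closed $1$-form on $S$ and $\sigma$ a positive area form. Set $m=n-1\geq1$ and endow $S\times\R^m_q\times\R^m_p$ with the conformal structure
\begin{equation}\label{eq:model}
\big(\beta,\ \sigma-\ud_\beta(p\,\ud q)\big).
\end{equation}
Assume that the periods of $\beta$ are periods of $\eta$. By Lemma~\ref{lem:embed} in the appendix, for any $R$ we can choose $\sigma$ so that $S\times[-R,R]^{2m}$ embeds in $M$. The orbits considered below stay in a compact subset of $\operatorname{int}S\times\R^{2m}$, with bounds on $q,p$ that do not depend on $\sigma$. So it is enough to build $H$ in the model, and to interpolate with a positive function away from these orbits.

Where $\beta=\ud\theta$, we have $\widetilde\omega=e^{-\theta}\sigma+\ud q\wedge\ud P$ with $P=e^{-\theta}p$. Consider an open set on which $H$ is a positive function of the point of $S$ alone. There, this point follows the flow of $H$ on $(S,\beta,\sigma)$, while \emph{$q$ and $p/H$ are constant}.

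In both examples, some region of $S$ has a coordinate $s$ with $\beta=-\ud s$, and $H=1$ over this region. Let $E=e^s$, $P=Ep$, and let $t$ be a time coordinate along the flow on $S$. We get a flow box
\[
\cB=\{0\leq t\leq T,\ |E-1|\leq\delta\}\times\R^{2m},\qquad
\widetilde\omega=\ud t\wedge\ud E+\ud q\wedge\ud P,\qquad\widetilde H=E,
\]
with $\delta<1/5$. We write $z=(q,P)$ and modify $\widetilde H$ in $\cB$ by the usual suspension.

\begin{lemma}\label{lem:box}
Let $K(t,\lambda,z)$ be smooth, with compact support in the interior of $\cB$ and $|\partial_\lambda K|\leq1/2$. The equation $\lambda=E+K(t,\lambda,z)$ defines a smooth function $\lambda$ on $\cB$, equal to $E$ near the boundary, with $\partial_E\lambda>0$. Its Hamiltonian flow carries $(0,E,z)$ to $(T,E,g_E(z))$, where $g_E$ is the time-$T$ map of the Hamiltonian $K(\cdot,E,\cdot)$.
\end{lemma}

\begin{proof}
The map $\lambda\mapsto\lambda-K(t,\lambda,z)$ is an increasing diffeomorphism of $[1-\delta,1+\delta]$, and $(1-\partial_\lambda K)\,\ud\lambda=\ud E+\partial_tK\,\ud t+\partial_zK\,\ud z$. Along an orbit, $\lambda$ is constant, $\dot t>0$, $\ud q/\ud t=\partial_PK$ and $\ud P/\ud t=-\partial_qK$.
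\end{proof}

A set of positive Lebesgue measure in the variables $(q,p)$, placed at one end of $\cB$ with a fixed value of $s$, sweeps out a set of positive volume in a single leaf. We will find such sets made of exceptional points. Lebesgue measure is denoted by $|\cdot|$.

\subsection{Two periods and an oscillating behaviour}\label{ss:two}

\begin{proposition}\label{prop:two}
If $\dim M\geq4$ and $\rk(M)\geq2$, some Hamiltonian $H\geq0$ on $M$ has a leaf in $\{H>0\}$ that is not a Poincar\'e leaf.
\end{proposition}

Deep excursions towards $\{H=0\}$ will shift $s$ by almost any prescribed amount. The next lemma chooses these amounts.

\begin{lemma}\label{lem:stairs}
Let $c>0$ and $I_j=(2^{-j-1}c,2^{-j}c)$. Let $\e_k>0$ tend to $0$, and let $(\tau_k)$ be a real sequence that accumulates at every point of $[-2c,2c]$. There are a smooth function $\e:\R\to[0,1]$ supported in $[0,c]$ and a compact set $C\subset I_0$ with $|C|>0$ such that the following holds. Starting from $s_0=0$ and any $v_0\in C$, there are sequences $(s_j)$, $(v_j)$ and $(k_j)$ such that for all $j\geq0$,
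\[
v_j\in I_j,\qquad \e=\e_{k_j}\text{ near }v_j,\qquad s_{j+1}=s_j+\tau_{k_j},\qquad v_{j+1}=v_j+s_{j+1}.
\]
In particular $|s_j|<c$ and $(s_j,v_j)\to(0,0)$.
\end{lemma}

\begin{proof}
We define $\e$ on $I_0,I_1,\dots$ in turn. At the start of step $j$ we have:
\begin{itemize}
\item finitely many pairs $(F,J)$, where the $J\subset I_j$ are disjoint compact intervals of length less than $|I_{j+2}|/2$, and each $F\subset(-c,c)$ is finite, of diameter less than $|I_{j+1}|$;
\item a finite union $C_j$ of compact intervals of initial values $v_0$. On each of these intervals $s_j$ is constant, $v_0\mapsto v_j$ is a translation, and $(s_j,v_j)$ lies in one of the sets $F\times J$.
\end{itemize}
For $j=0$, take $F=\{0\}$ and a short interval $J=C_0$.

For each pair, choose a number $y_J$ so that the finite sets $F+y_J$ are pairwise disjoint and contained in $I_{j+1}$. Choose $0<\ell<|I_{j+3}|/4$ so that the closed intervals of radius $\ell$ centred at their points are disjoint and contained in $I_{j+1}$. In each $J$, choose finitely many disjoint compact intervals $J'$ of length less than $\ell$. We let them fill so much of $J$ that $C_{j+1}=\{v_0\in C_j\mid v_j\in\bigcup J'\}$ satisfies $|C_j\setminus C_{j+1}|\leq2^{-j-2}|C_0|$.

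Take bump functions $\chi_{J'}$ with disjoint supports in $I_j$, with $\chi_{J'}=1$ near $J'$. For each $J'\subset J$, there is a large $k=k(J')$ such that
\[
J'+\tau_k\subset[y_J-\ell,y_J+\ell]\qquad\text{and}\qquad\|\e_k\chi_{J'}\|_{C^j}\leq2^{-j}.
\]
Set $\e=\sum\e_{k(J')}\chi_{J'}$ on $I_j$. Each pair $(F,J)$ and each $s\in F$ give a new pair
\[
\big(\{s+\tau_{k(J')}\mid J'\subset J\},\ [s+y_J-\ell,s+y_J+\ell]\big),
\]
whose product contains the images of the sets $\{s\}\times J'$. The new finite set has diameter at most $|J|+2\ell<|I_{j+2}|$, and it lies in $I_{j+1}-I_j\subset(-c,c)$. This completes the induction.

The function $\e$, extended by $0$, is smooth. The set $C=\bigcap C_j$ has measure at least $|C_0|/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Let $a,b>0$ be rationally independent periods, and let $0<\rho<\min(a,b)/2$. With coordinates $(s,y)$ and the obvious gluings, let
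\[
S=\big([-\rho,\rho]\times\R/4\Z\big)\cup\big(\R/a\Z\times[0,1]\big)\cup\big(\R/b\Z\times[2,3]\big),\qquad\beta=-\ud s .
\]
We round the corners and orient $S$ by $\ud y\wedge\ud s$. Let $h:\R/4\Z\to[0,1]$ be smooth, equal to $0$ near $[1,2]$ and to $1$ near $[3,4]$. Set $h_\e=h+\e(1-h)$.

For a constant $\e>0$, along the flow of $h_\e(y)$ on $S$, the coordinate $y$ increases and $s+\log h_\e(y)$ is locally constant. Take $\e=\e_k:=e^{-ka}$. Then $s$ increases by $ka$ in the annulus $\R/a\Z\times[0,1]$, which brings it back to its initial value. It then decreases by $ka$ in the annulus $\R/b\Z\times[2,3]$. Let $\tau_k\in[-b/2,b/2)$ be congruent to $-ka$ modulo $b$. One full turn takes $s$ to $s+\tau_k$, provided both lie in $(-\rho,\rho)$. The sequence $(\tau_k)$ accumulates at every point of $[-b/2,b/2]$.

Place $\cB$ over $\{3<y<4\}$ and fix a small $c>0$. Apply Lemma~\ref{lem:box} with $K=\kappa\,\chi(t)\,P_1\log\lambda$, cut off outside the region where $\log\lambda$ and the coordinates of $z$ are at most $2c$ in absolute value. Here $\chi\geq0$ has integral $1$ and $\kappa\in(0,1)$ is small. When $s$ and the coordinates of $q,p$ lie in $[-c,c]$, crossing $\cB$ adds $\kappa s$ to $q_1$ and changes nothing else.

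Outside $\cB$, let $H=h_{\e(q_1/\kappa)}(y)$, where the function $\e$ is given by Lemma~\ref{lem:stairs}. Start at the exit of $\cB$ with $s=0$, $q_1\in\kappa C$ and the other coordinates of $(q,p)$ in $[-c,c]$. By induction, the $j$-th return to the exit of $\cB$ has $s=s_j$ and $q_1=\kappa v_j$, the other coordinates being unchanged. Thus $q_1$, which is positive initially, tends to $0$ along the orbit, and the point is not recurrent. The returns converge to a point where $H=1$ and $X\neq0$, so the point is exceptional.
\end{proof}

\subsection{An example without fixed points}

\begin{proposition}\label{prop:nofixed}
In every dimension $2n\geq6$, some closed conformal symplectic manifold of rank $2$ carries a Hamiltonian flow without fixed points that has a leaf in $\{H>0\}$ which is not a Poincar\'e leaf.
\end{proposition}

\begin{proof}
Let $Q=\R\times\R/4\Z\times\T^{n-2}$, with coordinates $(u,y,w)$, and let $\alpha$ be irrational. Let $M$ be the quotient of the set of non-zero covectors $\xi$ of $Q$ by the two commuting maps $\xi\mapsto e\xi$ and $(u,y,w,\xi)\mapsto(u+1,y,w,e^\alpha\xi)$. They multiply the symplectic form by constants, so $M$ is a closed conformal symplectic manifold with period group $\Z+\alpha\Z$.

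With the notation of the previous proof, set $Y=\partial_u+h_{\e(w_1/\kappa)}(y)\,\partial_y$. The function $\widetilde H=\xi(Y)$ is multiplied by the same constants, so it is the local energy of a Hamiltonian on $M$. Its flow is the cotangent lift of the flow of $Y$ and has no fixed point.

For large $k$, define now $\e_k$ by $\int\ud y/h_{\e_k}=k$, so that $\e_k\to0$. Where $\e$ is locally equal to $\e_k$, the time-$k$ map of $Y$ is $u\mapsto u+k$. In $M$, the map $\varphi_k$ therefore multiplies $\xi$ by $e^{\tau_k}$, where $\tau_k\in[-1/2,1/2)$ is congruent to $-k\alpha$ modulo $1$.

Near the covector $\ud y$ at $(0,7/2,0)$, we have the flow box coordinates
\[
t=y-\tfrac72,\qquad E=\xi_u+\xi_y,\qquad q=(w,u-t),\qquad P=(\xi_w,\xi_u).
\]
In these coordinates, one turn adds $\tau_k$ to $s=\log E$ and preserves $q$ and $p=P/E$. For $c$ small, we can insert the same function $K$ as before in this chart, and this creates no fixed point. The return map is then the one of the previous proof, and we conclude in the same way.
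\end{proof}

\subsection{Lee flows with three periods}

\begin{proposition}\label{prop:three}
If $\dim M\geq4$ and $\rk(M)\geq3$, some Hamiltonian $H>0$ on $M$ has a leaf that is not a Poincar\'e leaf.
\end{proposition}

The orbits will follow the branches of a binary tree drawn in $\Z^2$. At each vertex, the incoming set is cut into two halves, which are sent in two different directions. The cutting is done up to a set of small measure, in the spirit of Katok \cite{Katok}.

\begin{proof}
\emph{Step 1: two directions of travel.}
Let $a>0$, $b_0$, $b_1$ be rationally independent periods. For $i\in\{0,1\}$, let $\T_i$ be the torus obtained from $\R/a\Z\times[0,2]$ by identifying $(s,2)$ with $(s+b_i,0)$. It contains the annulus $A=\R/a\Z\times[0,1]$ and the point $o_i=(0,3/2)$. Let $S_i$ be $\T_i$ minus a small open disc around $o_i$. Choose a smooth map $\pi_i:S_i\to\T_i$ that is the identity near $A$, collapses a closed collar of $\partial S_i$ to $o_i$, and sends the rest diffeomorphically onto $\T_i\setminus\{o_i\}$. Set $\beta_i=-\pi_i^*\ud s$.

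Each $S_i$ is the union of an annular neighbourhood of $A$ and a band. Glue $S_0$ and $S_1$ along these neighbourhoods, by the identity on $A$, keeping the two bands apart. On the resulting surface $S$, there is a closed form $\beta$ equal to $-\ud s$ on $A$ and cohomologous to $\beta_i$ on $S_i$. Its periods are generated by $a,b_0,b_1$. Choose positive functions $H_i$ on $S$, equal to $1$ on $A$, such that $\beta-\ud\log H_i=\beta_i$ on $S_i$.

The non-constant orbits of $H_i$ in $S_i$ are the leaves of $\ker\beta_i$. So, for the appropriate orientation of $S$, an orbit of $H_i$ that crosses $A$ at $s\neq0$ crosses it next at $s+b_i$. Let $H$ be a convex combination of $H_0$ and $H_1$, equal to $H_0$ near $\{q_1\leq1\}$ and to $H_1$ near $\{q_1\geq2\}$. We place $\cB$ over the interior of $A$, and we will modify $H$ only in $\cB$.

\smallskip
\emph{Step 2: cutting.}
We view the integers $j\geq1$ as the vertices of a binary tree, the children of $j$ being $2j$ and $2j+1$. Let $d(j)=\lfloor\log_2j\rfloor$ and $\ell_j=2^{-d(j)}$, and let $i(j)\in\{0,1\}$ be the parity of $j$. Let $R_j\subset\R^{2m}$ be the open rectangle
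\[
2i(j)<q_1<2i(j)+1,\qquad4\ell_j<p_1<5\ell_j,
\]
with the other coordinates in $(-1,1)$. In this step we read it in the variables $z=(q,P)$.

We claim that there is a Hamiltonian $k_j(t,z)$, of arbitrarily small $C^0$ norm, with the following properties. It is compactly supported in $(T/4,3T/4)\times\{P_1>3\ell_j/2\}$, and its time-$T$ map $g_j$ satisfies
\begin{equation}\label{eq:cut}
g_j(G_j)\subset R_{2j}\cup R_{2j+1},\qquad|R_j\setminus G_j|<2^{-j-1}|R_1|,
\end{equation}
for some compact set $G_j\subset R_j$.

Indeed, first translate in the $q_1$ direction, so that the half $\{P_1<9\ell_j/2\}$ of $R_j$ goes to $\{0<q_1<1\}$ and the other half to $\{2<q_1<3\}$. Then translate these halves in the $P_1$ direction, by $-2\ell_j$ and $-5\ell_j/2$ respectively. The two motions are generated by a function of $P_1$ and a function of $q_1$ whose derivatives are step functions. On a bounded interval, a step function agrees, outside a set of arbitrarily small measure, with the derivative of a smooth sawtooth function of arbitrarily small height. We use two such functions one after the other, multiplied by a cut-off equal to $1$ near the paths just described. This proves the claim.

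\smallskip
\emph{Step 3: one energy level for each vertex.}
Let $\lambda_j=1+2^{-j}\delta$, and let $L_j$ be the closed interval of centre $\lambda_j$ and radius $2^{-j-2}\delta$. These intervals are disjoint. Choose $\chi_j$ supported in the interior of $L_j$ with $\chi_j(\lambda_j)=1$, and then $k_j$ so small that $|\chi_j'k_j|\leq1/2$. Apply Lemma~\ref{lem:box} to each term of $K=\sum_j\chi_j(\lambda)k_j(t,z)$. We get a function $\lambda$ on $\cB$ that is smooth outside $\{E=1\}$. It lies in $L_j$ when $E\in L_j$, and it equals $E$ when $E$ is in no $L_j$.

We make it smooth by flattening. There are $c_j>0$ with the following property. Given a strictly decreasing sequence $0<s_j\leq c_j$ and neighbourhoods $V_j$ of $s_j$, there is a smooth self-map $\psi$ of $[1-\delta,1+\delta]$, equal to the identity near the ends, such that $\psi\circ\lambda$ is smooth and
\begin{equation}\label{eq:psi}
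\psi(1)=1,\qquad\psi'>0\text{ outside }1,\qquad\psi(\lambda_j)=e^{s_j},\qquad\log\psi(L_j)\subset V_j .
\end{equation}

To see this, start with the function equal to $e^{s_j}$ on $L_j$, with transitions of a fixed shape and positive derivative in the open gaps. Add a very small multiple of $\lambda-\lambda_j$, cut off outside a neighbourhood of $L_j$, to make the derivative positive on $L_j$. Complete the function on the rest of the interval, with $\psi-1$ flat on the left of $1$. On $[\lambda_{j+1},\lambda_j]$ we have $\|\psi-1\|_{C^j}\leq C_js_j$, where $C_j$ does not depend on the sequences $(s_j)$ and $(V_j)$. Each derivative of the function $\lambda$ is bounded on $\{\lambda_{j+1}\leq\lambda\leq\lambda_j\}$. So if $c_j$ is small enough, $\psi-1$ and $\psi\circ\lambda-1$ have $C^j$ norm at most $2^{-j}$ on these sets, and both functions are smooth.

Let $D_s(q,p)=(q,e^sp)$. We decrease $c_j$ so that, for $0<s\leq c_j$, we have $D_s^{-1}(G_j)\subset R_j$ and \eqref{eq:cut} still holds for the map $D_s^{-1}g_jD_s$ and the set $D_s^{-1}(G_j)$.

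\smallskip
\emph{Step 4: the tree.}
Choose $s_1\in(0,c_1)$ outside $a\Z+b_0\Z+b_1\Z$. The map
\[
s(v)=s_1+v^0b_0+v^1b_1\in\R/a\Z,\qquad v=(v^0,v^1)\in\Z^2,
\]
is injective and does not vanish. Set $v_1=0$. For $j\geq2$, we obtain $v_j$ from $v_{\lfloor j/2\rfloor}$ by raising the coordinate of index $i(j)$ above all the coordinates used so far. As $b_{i(j)}/a$ is irrational, we can do this so that $s(v_j)$ is represented by a number $s_j$ with $0<s_j<\min(c_j,s_{j-1})$. The segment from $v_{\lfloor j/2\rfloor}$ to $v_j$ is called the edge $j$.

Each value of a coordinate is created only once. Hence the vertices lying on a line parallel to an axis form a chain of successive descendants along this line, and no vertex is interior to an edge. We can therefore choose $V_j$ so that it avoids $s(v)$ for the finitely many lattice points $v$ interior to the edges $j'$ with $d(j')\leq d(j)+1$.

Take $\psi$ as in \eqref{eq:psi}. Let $\chi:[0,T]\to[0,1]$ be smooth, zero near the ends and equal to $1$ on $[T/4,3T/4]$. In $\cB$, we use the positive local energy
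\[
\widetilde H=(1-\chi(t))\,E+\chi(t)\,\psi(\lambda).
\]

\smallskip
\emph{Step 5: the orbits.}
We have $\{\widetilde H=1\}=\{E=1\}$, and $\partial_E\widetilde H>0$ outside this set. So an orbit that enters $\cB$ with $s\neq0$ crosses it and leaves with the same $s$. During the crossing, $z$ follows the Hamiltonian $K(\cdot,\psi^{-1}(e^s),\cdot)$. Two cases concern us.
\begin{itemize}
\item If $s=s_j$, the crossing acts on $(q,p)$ by $D_s^{-1}g_jD_s$.
\item If $s=s(v)$ with $v$ interior to the edge $j'$, and $(q,p)\in R_{j'}$, the crossing does not change $(q,p)$. Indeed, if $\psi^{-1}(e^s)\in L_j$ for some $j$, then $s\in V_j$, so $d(j')\geq d(j)+2$. Hence $P_1<(1+\delta)\,5\ell_j/4<3\ell_j/2$, and $z$ is outside the support of $k_j$.
\end{itemize}

Start at the entrance of $\cB$ with $s=s_1$ and $(q,p)\in R_1$. Suppose that the orbit reaches the entrance with $s=s_j$ and $(q,p)\in D_{s_j}^{-1}(G_j)$. Then it leaves $\cB$ in $R_{j'}$ for a child $j'$ of $j$. Outside $\cB$ it now follows the flow of $H_{i(j')}$. So it runs along the edge $j'$, and reaches the entrance with $s=s_{j'}$ and the same $(q,p)\in R_{j'}$.

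The maps between these passages are injective and preserve $\ud q\,\ud p$. By \eqref{eq:cut}, the initial conditions for which the process stops at some vertex have measure at most $\sum_j2^{-j-1}|R_1|=|R_1|/2$. For the others, $p_1>4$ initially and $p_1\to0$ along the orbit, so they are not recurrent. Their orbits pass infinitely often through a compact set over $\partial A$, on which $X\neq0$. They are therefore exceptional.
\end{proof}

\subsection{Leaves in the zero level}\label{ss:zero}
The assumption $\Sigma\subset\{H\neq0\}$ cannot be dropped either, even for a compact leaf in rank one. This comes from the known positivity of entropy production for Gaussian thermostats \cite{Ruelle,DP}.

Let $(Y,\alpha)$ be the unit tangent bundle of a closed oriented hyperbolic surface, with its contact form. Let $\beta$ be a small rational multiple of an integral closed $1$-form that has a non-zero period along a closed geodesic. On $Y\times\R/\Z$, take the twisted conformal symplectization $\eta=\beta-\ud\theta$, $\omega=-\ud_\eta\alpha$ of \cite[\S2.4]{AA}, and $H=\sin2\pi\theta$. On $\Sigma=\{\theta=0\}$, the field $X$ is $C^1$-close to $2\pi$ times the geodesic field, so its flow is a transitive Anosov flow. For the volume form of \cite[Proposition~5]{AA}, its divergence is $\eta(X)$, which has a non-zero integral along some periodic orbit.

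For a smooth transitive Anosov flow, almost every orbit equidistributes with respect to one measure of full support \cite{BR}. The mean of the divergence for this measure is negative unless the divergence is a coboundary \cite{Ruelle,DP}. So almost every point of $\Sigma$ is both recurrent and dissipative.

\section{Dissipative behaviours: attractors and the zero level}\label{s:attr}

As in \cite{AA}, a \emph{strong attractor} is a set $A=\bigcap_{t>0}\varphi_t(U)$, where $U$ is a non-empty open set such that $\varphi_t(\overline U)\subset U$ for all $t>0$.

\begin{proposition}\label{prop:trap}
Assume that $\dim M\geq4$. Let $U$ be an open set, different from $\emptyset$ and $M$, such that $\varphi_\tau(\overline U)\subset U$ for some $\tau>0$. Then $H$ vanishes at some point of $U\setminus\varphi_\tau(\overline U)$.
\end{proposition}

\begin{proof}
By \eqref{eq:gauge} and since $n\geq2$, the flux of the invariant volume is exact on $\{H\neq0\}$:
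\[
\iota_X\omega_H^n=-n\sgn(H)\,\eta_H\wedge\omega_H^{n-1}=-\frac n{n-1}\sgn(H)\,\ud\big(\omega_H^{n-1}\big).
\]
Let $f:M\to[0,1]$ be smooth, supported in $U$ and equal to $1$ near $\varphi_\tau(\overline U)$. If the statement fails, $\ud f$ has compact support in $\{H\neq0\}$. The invariance of $\omega_H^n$ and Stokes' theorem then give
\[
\int_{\{H\neq0\}}(f\circ\varphi_\tau-f)\,\omega_H^n=\tau\int\ud f(X)\,\omega_H^n=\tau\int\ud f\wedge\iota_X\omega_H^n=0 .
\]
But the continuous function $f\circ\varphi_\tau-f$ is supported in $\{H\neq0\}$, is non-negative, and equals $1$ on the non-empty set $\partial U$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:attr}
Assume that $\dim M\geq4$, and let $A\neq M$ be a strong attractor. Then some orbit in $\{H=0\}\setminus A$ tends to $A$. In particular, $A$ is not a union of connected components of $\{H=0\}$, and $H$ takes both signs.
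\end{corollary}

\begin{proof}
Let $x$ be a point given by Proposition~\ref{prop:trap}. Then $x\notin A$ and $\Lambda(x)\subset A$. The closure of the forward orbit of $x$ is a connected subset of $\{H=0\}$ that meets both $A$ and its complement. Finally, $x$ is not fixed and $H(x)=0$, so $\ud H(x)\neq0$.
\end{proof}

The restriction on the dimension is needed, by the example of \cite[\S1.1.1]{AA}.

\appendix

\section{Embedding the local model}

\begin{lemma}\label{lem:embed}
Let $(M,\eta,\omega)$ be connected, of dimension $2m+2\geq4$. Let $S$ and $\beta$ be as in Section~\ref{ss:model}, the periods of $\beta$ being periods of $\eta$, and let $R>0$. For some positive area form $\sigma$, the manifold $S\times[-R,R]^{2m}$ with the structure \eqref{eq:model} embeds in $M$, up to a gauge change.
\end{lemma}

\begin{proof}
Let $(N,\beta,\omega_N)$ be the model associated with an arbitrary positive area form $\sigma_0$. Let $G\subset\operatorname{int}S\times\{0\}$ be a bouquet of circles of which $S$ is a regular neighbourhood. Darboux's theorem gives an embedding $\phi$ into $M$ of a neighbourhood of a small closed ball $B\subset N$ around the vertex, with $\phi^*\eta=\beta+\ud f$ and $\phi^*\omega=e^f\omega_N$.

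The rest of $G$ consists of disjoint arcs. We extend $\phi$ along them, outside $\phi(B)$, so that each circle of $G$ and its image have the same period. This is possible by the assumption on the periods, since $\pi_1(M\setminus\phi(B))\to\pi_1(M)$ is onto. By general position, the image arcs can be taken embedded and disjoint.

Let $\theta_N$ and $\theta_M$ be primitives of the Lee forms near one arc and near its image. Near each end of the arc, $f+\theta_N-\theta_M\circ\phi$ is constant. The equality of the periods says that the two constants agree, and we normalize them to $0$. Then $\phi$ is symplectic near both ends for the forms $e^{-\theta_N}\omega_N$ and $e^{-\theta_M}\omega$.

The linear symplectic group acts transitively on non-zero vectors, with connected stabilizers. So the derivative of $\phi$ extends to a symplectic bundle isomorphism along the arc. By the Moser argument of the isotropic neighbourhood theorem \cite[Lecture~5]{Weinstein}, $\phi$ extends symplectically to a neighbourhood of the arc, without change near its ends. Doing this for each arc gives a conformal symplectic immersion near $G$. It is injective on $G$, hence on a neighbourhood of $G$.

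Finally, let $\jmath:S\to S$ be an embedding isotopic to the identity with image close to $G$, and write $\jmath^*\beta=\beta+\ud g$. For small $c>0$, the map $(w,q,p)\mapsto(\jmath(w),cq,ce^{g(w)}p)$ sends $S\times[-R,R]^{2m}$ into that neighbourhood. It pulls $\omega_N$ back to $c^2e^g\big(\sigma-\ud_\beta(p\,\ud q)\big)$, where $\sigma=c^{-2}e^{-g}\jmath^*\sigma_0$.
\end{proof}

\end{document}
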